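\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ur}{\mathrm{ur}}

\begin{document}

\title[Class field towers of division fields]{Infinite class field towers over division fields\\ of abelian varieties}
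\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonzero abelian variety $A$ over $\Q$, we prove unconditionally that $\Q(A[p])$ has an infinite Hilbert class field tower for a positive proportion of the primes $p$. If $A$ fails to have potentially good reduction at four primes, or is a CM elliptic curve of rank at least four, then the $p$-class field tower of $\Q(A[p])$ is infinite for all large $p$. For almost all elliptic curves $E$ over $\Q$, every field $\Q(E[n])$ with $n\geq 2$ has an infinite class field tower.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a nonzero abelian variety over $\Q$, $p$ a prime number, and $K=\Q(A[p])$ the field generated by the points of order $p$ on $A$. Taking Hilbert class fields repeatedly, starting from $K$, one gets the class field tower of $K$. For a prime $\ell$, the maximal unramified pro-$\ell$ extension of $K$ lies in this tower, and will be called the \emph{$\ell$-tower} of $K$.

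For an elliptic curve $E$, the first step of the $p$-tower of $\Q(E[p])$ has received much attention. Unramified abelian $p$-extensions of division fields are constructed from rational points by Sairaiji--Yamauchi \cite{SY} and Hiranouchi \cite{Hi}, and from Selmer classes by Prasad--Shekhar \cite{PS}. Dainobu, Hirakawa and Matsumura \cite[Question 1.1]{DHM} ask how often $p$ divides the class number of $\Q(E[p])$ when $E$ is fixed; see also \cite{RW}.

The whole tower was considered by Joshi and McLeman \cite{JM}. For a curve without CM they showed that $\Q(E[n])$ has an infinite class field tower for almost all $n$ prime to a certain integer. The tower comes from the subfield $\Q(\zeta_n)$, through results of Furuta \cite{Fu} and Shparlinski \cite{Sh} which need $n$ to have many prime factors. At prime level they proved that a conjecture of Hardy and Littlewood gives infinitely many $p$, all of the form $m^2+3m+9$, for which $\Q(\zeta_p)$, and hence $\Q(E[p])$, has an infinite tower. The purpose of this paper is to treat division fields of prime level without any conjecture.

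For an abelian group $B$ we put $\rk_\ell B=\dim_{\F_\ell}B/\ell B$. Unramified extensions are understood to be unramified at the infinite places too. The following three standard facts will be used.

\begin{enumerate}
\item[(F1)] If a number field $L$ has an infinite $\ell$-tower, and $LK/K$ is either trivial or unramified and cyclic of degree $\ell$, then $K$ has an infinite $\ell$-tower. Indeed, the $\ell$-tower of $LK$ is infinite, and it is Galois, unramified and pro-$\ell$ over $K$.
\item[(F2)] (Golod--Shafarevich; see \cite{Ro}, \cite{Sc}.) The $\ell$-tower of $L$ is infinite if
\[ \rk_\ell\Cl_L\geq 2+2\sqrt{1+\rk_\ell\OO_L^\times}. \]
\item[(F3)] (Abhyankar's lemma.) If $M/F$ is a tamely ramified extension of local fields whose ramification index divides that of $K/F$, then $MK/K$ is unramified.
\end{enumerate}

\section{The main question}

The work of Joshi and McLeman leaves the following question without an unconditional answer.

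\begin{question}\label{ques}
Let $A$ be a nonzero abelian variety over $\Q$, for instance an elliptic curve. Does $\Q(A[p])$ have an infinite class field tower for infinitely many primes $p$? Does it for all large $p$?
\end{question}

We answer the first part in the affirmative for every $A$, and the second part for most elliptic curves. Call $q$ a \emph{toric prime} of $A$ if $A$ does not have potentially good reduction at $q$. For an elliptic curve these are the primes dividing the denominator of the $j$-invariant. The results are as follows.

\begin{enumerate}
\item For every $A$, the class field tower of $\Q(A[p])$ is infinite for all $p$ in a set of positive density (Theorem \ref{all}).
\item If $A$ has four toric primes, the $p$-tower of $\Q(A[p])$ is infinite for all but finitely many $p$. If it has seven, the class field tower of $\Q(A[n])$ is infinite for all but finitely many integers $n$ (Theorem \ref{toric}).
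\item For $100\%$ of elliptic curves $E$ over $\Q$, ordered by height, the class field tower of $\Q(E[n])$ is infinite for every $n\geq2$ (Corollary \ref{most}).
\item If $E$ has CM, $p\geq5$ is a prime of good reduction, and the $p$-Selmer group of $E$ has dimension at least $4$, the $p$-tower of $\Q(E[p])$ is infinite (Theorem \ref{cm}).
\end{enumerate}

Two classical approaches are available. One is to find the tower over $\Q(\zeta_p)$, as in \cite{JM}, which leads to prime values of quadratic polynomials. The other is to apply (F2) to extensions whose ramification at the bad primes of $A$ is absorbed by $\Q(A[p])$. This works for primes of potentially good reduction, where inertia has bounded order, as we show in Section \ref{good}. But if $A$ is semistable, the inertia groups at the bad primes $q\neq p$ are $p$-groups. One is then led to a pro-$p$ Galois group over $\Q(\zeta_p)$ for which only boundedly many generators are guaranteed, while the units may contribute about $p/2$ relations. Counting generators and relations, as in (F2), gives nothing.

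What makes the problem tractable is that these relations are spread over the characters of $\Gal(\Q(\zeta_p)/\Q)$. Let $\omega$ be the cyclotomic character mod $p$. Every toric prime, except for one of them, supplies a generator of character $\omega$. The units give at most one relation of each character $\omega^2,\omega^4,\dots,\omega^{p-3}$. If generators of character $\omega^k$ are given degree $k$, then a relation of character $\omega^k$ has degree at least $k$. The units therefore contribute only $z^2+z^4+\cdots$ to the Golod--Shafarevich series, and this is bounded independently of $p$.

The use of an involution to force relations to be deep is due to Koch and Venkov \cite{KV}; see also \cite{Sc} and \cite{KL}, and \cite{Ha} for equivariant Hilbert series of pro-$p$ groups. Imposing deep relations on inertia is a device of Hajir, Maire and Ramakrishna \cite{HMR}. A comparison of the growth of a free group with local conditions in each Tate twist also underlies Kim's proof of Siegel's theorem \cite{Ki}.

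The second part of Question \ref{ques} is not settled here for every $A$; for instance, it remains open for $X_0(11)$. We also prove nothing about the tower of $\Q(\zeta_p)$ itself, or about the fields attached in \cite{JM} to modular forms of level one.

\section{Generators and relations with a Galois action}

Let $\kappa$ be a finite field, and let $\Lambda=\kappa\langle\langle u_1,\dots,u_m\rangle\rangle$ be the ring of noncommutative power series, with augmentation ideal $\m$. Give $u_i$ a degree $a_i\in\Z_{\geq1}$. The degree of a nonzero power series is the least degree of a monomial occurring in it. All ideals will be closed. We need the weighted form of the inequality of Golod, Shafarevich and Vinberg (see \cite{Er}), and recall its proof.

\begin{lemma}\label{gs}
Let $J$ be the two-sided ideal generated by $\rho_1,\dots,\rho_r\in\m$, where $\rho_j$ has degree at least $n_j\geq1$. If $\Lambda/J$ is finite dimensional, then
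\[ 1-\sum_i z^{a_i}+\sum_j z^{n_j}>0\qquad\text{for }0<z<1. \]
\end{lemma}

\begin{proof}
Put $B=\Lambda/J$, let $B_n$ be the image of the series of degree at least $n$, and let $b_n=\dim B/B_n$. Thus $b_n=0$ for $n\leq0$. Write $\rho_j=\sum_i\rho_{ji}u_i$. Since $\m=\bigoplus\Lambda u_i$ and $J=\sum_j\Lambda\rho_j+\bigoplus_i Ju_i$, for $n\geq1$ there is an exact sequence
\[ \bigoplus_j B/B_{n-n_j}\longrightarrow\bigoplus_i B/B_{n-a_i}\longrightarrow B/B_n\longrightarrow\kappa\longrightarrow0, \]
whose first two maps are $(y_j)\mapsto(\sum_jy_j\rho_{ji})_i$ and $(x_i)\mapsto\sum x_iu_i$. Hence
\[ b_n-\sum_i b_{n-a_i}+\sum_j b_{n-n_j}\geq1. \]
Multiply by $z^n$ and sum over $n\geq 1$. As the $b_n$ are bounded, $\sum b_nz^n$ converges to a positive number, and its product with the expression in the lemma is at least $z/(1-z)$.
\end{proof}

Now let $p$ be odd, let $F$ be a number field containing $\mu_p$, and let $\Delta$ be an abelian group of automorphisms of $F$ of order prime to $p$. Take $\kappa$ of characteristic $p$, large enough to contain the values of all characters of $\Delta$. Write $\omega$ for the character of $\Delta$ on $\mu_p$. For a finite $\F_p[\Delta]$-module $N$, let $m_\chi(N)$ be the multiplicity of $\chi$ in $N\otimes\kappa$.

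Let $T$ be a finite $\Delta$-stable set of finite primes of $F$ not dividing $p$, consisting of $t$ orbits. Let $F_T$ be the maximal pro-$p$ extension of $F$ unramified outside $T$, and $G_T=\Gal(F_T/F)$. By the Schur--Zassenhaus theorem $\Gal(F_T/F^\Delta)\cong G_T\rtimes\Delta$, and we fix such a splitting. Put
\[ d_\chi=m_\chi(H_1(G_T,\F_p)),\qquad r_\chi=m_\chi(H_2(G_T,\F_p)),\qquad e_\chi=m_\chi(\OO_F^\times/p). \]
The next lemma is Shafarevich's bound on the number of relations, taken one character at a time.

\begin{lemma}\label{shaf}
We have $r_\chi\leq d_\chi+e_\chi$ for every $\chi$, and $d_\omega\geq t-e_\omega$.
\end{lemma}

\begin{proof}
Let $V_T\subset F^\times/F^{\times p}$ consist of the classes of those $x$ which generate the $p$-th power of an ideal and are $p$-th powers in $F_\q$ for all $\q\in T$. Let $U_T=\bigoplus_{\q\in T}\OO_\q^\times/p$, which is isomorphic to $\F_p[T]\otimes\mu_p$. Class field theory gives exact sequences of $\Delta$-modules
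\begin{gather*}
0\to V_T\to V_\emptyset\to U_T\to H_1(G_T,\F_p)\to\Cl_F/p\to0,\\
0\to\OO_F^\times/p\to V_\emptyset\to\Cl_F[p]\to0.
\end{gather*}
The modules $\Cl_F/p$ and $\Cl_F[p]$ have the same composition factors, so
\[ d_\chi=m_\chi(U_T)+m_\chi(V_T)-e_\chi. \]
Since $m_\omega(U_T)=t$, the second assertion follows.

By local duality, $\bigoplus_{\q\in T}H^2(F_\q,\F_p)$ is the dual of $U_T$. By \cite[Theorem 11.3]{Ko}, the kernel of
\[ H^2(G_T,\F_p)\longrightarrow\bigoplus_{\q\in T}H^2(F_\q,\F_p) \]
embeds in the dual of $V_T$. We recall the embedding, to make it clear that it is canonical and hence $\Delta$-equivariant. A class in the kernel is locally trivial at every place, so it dies in $H^2(F,\F_p)$. It is therefore the transgression of a $\Gal(\overline F/F)$-invariant character $\varphi$ of $\Gal(\overline F/F_T)$, which is unique up to $H^1(F,\F_p)$. Restricting $\varphi$ to the inertia groups outside $T$ gives an element of the cokernel of
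\[ H^1(F,\F_p)\longrightarrow\bigoplus_{v\notin T,\ v\nmid\infty}\Hom(\OO_v^\times,\F_p), \]
and this cokernel is dual to $V_T$. If the element is zero, then $\varphi$ can be chosen unramified outside $T$, and it then vanishes by the maximality of $F_T$.

It follows that $r_\chi\leq m_\chi(U_T)+m_\chi(V_T)=d_\chi+e_\chi$.
\end{proof}

Fix a nonempty set $\Xi$ of characters which generates the character group of $\Delta$. For a character $\chi$, let $|\chi|$ be the least $k\geq1$ such that $\chi$ is a product of $k$ members of $\Xi$, repetitions being allowed. Let $\nu$ be the least $k\geq2$ such that some product of $k$ members of $\Xi$ lies in $\Xi$. Finally, let $M_T$ be the largest Galois subextension of $F_T/F$ in which all ramification indices divide $p$.

\begin{prop}\label{crit}
Suppose that $T$ is empty or that $\Xi$ has one element. Put $e=\sum_{\chi\in\Xi}e_\chi$, and let $d\leq\sum_{\chi\in\Xi}d_\chi$. If
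\[ P(z)=1-dz+(d+e)z^\nu+\sum_{\chi\notin\Xi}e_\chi z^{|\chi|}+\frac{tz^p}{1-z} \]
is negative for some $z\in(0,1)$, then $M_T/F$ is infinite.
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $\Omega=\kappa[[G_T]]$, so that $I/I^2=H_1(G_T,\kappa)$. Choose a basis of $I/I^2$ consisting of eigenvectors for $\Delta$, and lift it to eigenvectors in $I$. This gives an equivariant surjection $\Lambda\to\Omega$, where $\Lambda$ has $d_\chi$ variables of character $\chi$. Its kernel $J_0$ lies in $\m^2$, and as $\Delta$-modules
\[ J_0/(\m J_0+J_0\m)\cong\mathrm{Tor}_2^{\Omega}(\kappa,\kappa)=H_2(G_T,\kappa). \]
By Nakayama's lemma, $J_0$ is generated by eigenvectors, of which $r_\chi$ have character $\chi$.

Give degree $|\chi|$ to the variables of character $\chi$. Then the character of a monomial of degree $k$ is a product of exactly $k$ members of $\Xi$. An eigenvector of character $\chi$ involves only monomials of character $\chi$. So a generator of $J_0$ of character $\chi$ has degree at least $|\chi|$. If $\chi\in\Xi$, its degree is at least $\nu$, because it lies in $\m^2$.

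For each of the $t$ orbits in $T$, choose a generator $\sigma\in G_T$ of an inertia group above a prime of that orbit. These inertia groups are procyclic, since the ramification is tame. Lift $\sigma-1$ to $s\in\m$. As $\sigma^p-1=(\sigma-1)^p$, the algebra $\kappa[[\Gal(M_T/F)]]$ is the quotient of $\Omega$ by the $\Delta$-translates of the $t$ elements $s^p$, or equivalently by their eigencomponents. The nonzero eigencomponents of $s^p$ have degree at least $p$. Their degrees are distinct, because for $\Xi=\{\xi\}$ an eigenvector of degree $k$ has character $\xi^k$. So each orbit contributes at most $z^p/(1-z)$ to the sum over relations in Lemma \ref{gs}.

Suppose that $M_T/F$ is finite. Lemma \ref{gs} then gives, for $0<z<1$,
\[ 0<1+\sum_{\chi\in\Xi}(r_\chi z^\nu-d_\chi z)+\sum_{\chi\notin\Xi}(r_\chi-d_\chi)z^{|\chi|}+\frac{tz^p}{1-z}. \]
By Lemma \ref{shaf} and the inequality $z^\nu<z$, the right side is at most $P(z)$. This contradicts the hypothesis.
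\end{proof}

Note that nothing is assumed about the class group of $F$. Each extra generator which it produces pays for the extra relation that may come with it.

\section{Class field towers and toric primes}

We apply Proposition \ref{crit} to $F=\Q(\zeta_p)$, with $p$ odd. By Dirichlet's unit theorem with Galois action,
\begin{equation}\label{units}
\OO_F^\times/p\cong\omega\oplus\omega^2\oplus\omega^4\oplus\cdots\oplus\omega^{p-3}
\end{equation}
as a module over $\Gal(F/\Q)=\F_p^\times$. For $p=3$ only $\omega$ is present.

\begin{prop}\label{cyc}
Let $p$ be an odd prime, $K$ a number field containing $\zeta_p$, and $S$ a set of rational primes different from $p$. Assume that every prime of $K$ above $S$ has ramification index over $\Q$ divisible by $p$, and that one of the following conditions is satisfied.
\begin{enumerate}
\item[(a)] $\#S\geq4$ and $p\geq7$.
\item[(b)] $\#S\geq6$.
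\item[(c)] Some $q\in S$ generates a subgroup of index at least $25$ in $\F_p^\times$.
\end{enumerate}
Then the $p$-tower of $K$ is infinite.
\end{prop}

\begin{proof}
We may shrink $S$ so that it has four elements in case (a), has six in case (b), and equals $\{q\}$ in case (c). Let $T$ be the set of primes of $F$ above $S$. By (F3), $M_TK/K$ is an unramified pro-$p$ extension. It is therefore enough to prove that $M_T/F$ is infinite. In all cases we take $\Xi=\{\omega\}$ and $d=t-e_\omega$, as Lemma \ref{shaf} permits. Then $d+e=t$.

In cases (a) and (b), let $\Delta=\F_p^\times$. Then $t=\#S$, $\nu=p$, and $|\omega^k|=k$ for $1\leq k\leq p-1$. By \eqref{units},
\[ P(z)=1-(t-1)z+\sum_{j=1}^{(p-3)/2}z^{2j}+tz^p+\frac{tz^p}{1-z}. \]
For $t=4$ and $p\geq7$, we get
\[ P(1/2)<1-\frac32+\frac13+\frac{12}{128}<0. \]
For $t=6$, we get $P(1/3)=-\frac23+\frac{15}{27}<0$ if $p=3$, and $P(1/3)<-\frac23+\frac18+\frac{15}{243}<0$ if $p\geq5$.

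In case (c), let $\Delta=\langle q\rangle$ be the decomposition group of $q$, of order $f$ and index $g\geq25$. It fixes each of the $g$ primes above $q$, so $t=g$. Also $\nu=f+1$, and $|\omega^k|=k$ for $1\leq k\leq f$. Each character of $\Delta$ has $g$ extensions to $\F_p^\times$, so $e_\chi\leq g$ by \eqref{units}. The extensions of $\omega|_\Delta$ form a coset containing an odd character, so at most half of them are even. Thus $e_\omega\leq1+g/2$, and
\[ P(z)\leq1-\Big(\frac g2-1\Big)z+g\sum_{k=2}^{f+1}z^k+\frac{gz^p}{1-z}. \]
Since $p>g\geq25$, it follows that
\[ P(1/5)\leq\frac65-g\Big(\frac1{10}-\frac1{20}-\frac54\cdot5^{-p}\Big)<\frac65-25\cdot0.049<0. \]
In each case Proposition \ref{crit} applies.
\end{proof}

To use this for division fields we need a well-known local fact.

\begin{lemma}\label{local}
Let $q$ be a toric prime of $A$. There is a constant $c$ such that, whenever $p\neq q$ and $p^k>c$, the ramification index of $q$ in $\Q(A[p^k])$ is divisible by $p$. If $A$ is an elliptic curve, $p\neq q$ is odd, and $p\nmid v_q(j_A)$, this holds for $k=1$.
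\end{lemma}

\begin{proof}
Choose a finite extension $L$ of $\Q_q^{\ur}$ over which $A$ is semistable. Let $\tau\geq1$ be the toric rank of the special fibre of the N\'eron model over $L$, and $c$ the number of its components. The group $\Gal(\overline L/L)$ acts unipotently on the Tate module $T_pA$ \cite[Expos\'e IX]{SGA}, so it acts on $A[p^k]$ through a $p$-group. The fixed points inject into the special fibre, so there are at most $c\,p^{k(2\dim A-\tau)}$ of them. For $p^k>c$ the action is therefore nontrivial.

An elliptic curve becomes a Tate curve over an extension $L$ of $\Q_q^{\ur}$ of degree at most $2$. Its parameter has valuation $-[L:\Q_q^{\ur}]\,v_q(j_A)$, and $L(A[p])$ contains a $p$-th root of this parameter. This gives the last assertion.
\end{proof}

Recall also that, by the Weil pairing attached to a polarization, $\Q(A[p^\infty])$ contains $\mu_{p^\infty}$ for every $p$, and $\Q(A[p])$ contains $\mu_p$ for every $p$ not dividing the degree of the polarization.

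\begin{theorem}\label{toric}
Let $A$ be an abelian variety over $\Q$.
\begin{enumerate}
\item[(a)] If $A$ has a toric prime, then the $p$-tower of $\Q(A[p])$ is infinite for all $p$ in a set of density at least $1/500$.
\item[(b)] If $A$ has at least four toric primes, then the $p$-tower of $\Q(A[p])$ is infinite for all but finitely many primes $p$.
\item[(c)] If $A$ has at least seven toric primes, then the class field tower of $\Q(A[n])$ is infinite for all but finitely many positive integers $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ be a toric prime. If $p$ splits completely in $\Q(\zeta_{25},q^{1/25})$, a Galois field of degree at most $500$, then the index of $\langle q\rangle$ in $\F_p^\times$ is divisible by $25$. So (a) follows from Lemma \ref{local} and Proposition \ref{cyc}(c). In the same way (b) follows from Proposition \ref{cyc}(a).

For (c), we claim that for every $p$ there is a $k_p$ such that $\Q(A[p^{k_p}])$ has an infinite $p$-tower. Choose six toric primes $q_1,\dots,q_6$ different from $p$. For large $k$, the field $K=\Q(A[p^k])$ contains $\mu_{2p}$, and its ramification indices at the $q_i$ are divisible by $p$. If $p$ is odd, Proposition \ref{cyc}(b) proves the claim. If $p=2$, put $L=\Q(\sqrt{-q_1\cdots q_6})$. Genus theory gives $\rk_2\Cl_L\geq5$, so the $2$-tower of $L$ is infinite by (F2). As $K$ contains $\sqrt{-1}$, we have $LK=K(\sqrt D)$ with $D=\pm q_1\cdots q_6\equiv1\bmod4$. This is unramified over $K$ by (F3), and (F1) proves the claim.

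By (b) we can take $k_p=1$ for all but finitely many $p$. Hence all but finitely many $n$ are divisible by some $p^{k_p}$, and (F1) completes the proof.
\end{proof}

\begin{cor}\label{most}
Let $E$ be an elliptic curve over $\Q$ such that at least eight primes divide its minimal discriminant exactly once. Then the $p$-tower of $\Q(E[n])$ is infinite for every $n\geq2$ and every prime $p\mid n$. The hypothesis holds for $100\%$ of elliptic curves over $\Q$, ordered by height.
\end{cor}

\begin{proof}
By (F1) we may assume that $n=p$. At each of the eight primes $q$, the reduction is multiplicative and $v_q(j_E)=-1$. For odd $p$, apply Lemma \ref{local} and Proposition \ref{cyc}(b). The field $\Q(E[2])$ contains the quadratic field $L$ generated by the square root of the discriminant. Eight primes ramify in $L$, so $\rk_2\Cl_L\geq6>2+2\sqrt3$, and (F2) and (F1) settle the case $p=2$.

Now consider the curves $y^2=x^3+ax+b$. For $q\geq5$, the equation $4a^3+27b^2=0$ has $q-1$ nonsingular solutions over $\F_q$. Hence the proportion of pairs $(a,b)$ modulo $q^2$ with $v_q(4a^3+27b^2)=1$ is $(q-1)^2/q^3$. Any finite number of these conditions are independent by the Chinese remainder theorem, and $\sum_q(q-1)^2/q^3$ diverges. So the pairs satisfying fewer than eight of them have density zero. The reduced pairs, which parametrize elliptic curves over $\Q$, have positive density among all pairs, and the last assertion follows.
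\end{proof}

\begin{remark}
Theorem \ref{toric} gives lower bounds for the frequency asked about in \cite{DHM}, but divisibility of the class number by $p$ is a much easier matter than infinitude of the tower. It only needs $d_\omega$ to be large enough in Lemma \ref{shaf}.

Proposition \ref{cyc} also applies to Kummer fields. For instance, $\Q(\zeta_p,210^{1/p})$ has an infinite $p$-tower for every $p\geq11$, and $\Q(\zeta_p,2^{1/p})$ has one for a positive proportion of the primes $p$. In the Kummer fields with infinite towers found by Leshin \cite{Le} and Liu--Xing \cite{LX}, the exponent is fixed first and the radicand is chosen to suit it.
\end{remark}

\begin{example}
The curve
\[ E:\ y^2+xy=x^3+m,\qquad m=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19, \]
has discriminant $-m(1+432m)$. By Corollary \ref{most}, all the fields $\Q(E[n])$ with $n\geq2$ have infinite class field towers.

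The curve $X_0(11)$ has the single toric prime $11$, with $v_{11}(j)=-5$. Since $11^5-1=50\cdot3221$, the subgroup generated by $11$ in $\F_{3221}^\times$ has index $644$. So its $3221$-division field has an infinite $3221$-tower.
\end{example}

\section{Primes of potentially good reduction}\label{good}

In this section we complete the answer to the first part of Question \ref{ques}. Following an idea of Schoof \cite{Sc}, we arrange that one ramified prime splits into many primes in an auxiliary field. That field will be a CM field, so that its units impose only one condition.

\begin{prop}\label{potgood}
Let $q$ be a prime, and let $M\neq\Q_q^{\ur}$ be a finite extension of $\Q_q^{\ur}$ which is Galois over $\Q_q$. There are a prime $\ell$ and a set of primes $p$ of positive density with the following property. If $K$ is a Galois number field such that $\zeta_p\in K$ and $K\Q_q^{\ur}\supset M$, then the $\ell$-tower of $K$ is infinite.
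\end{prop}

\begin{proof}
The group $\Phi=\Gal(M/\Q_q^{\ur})$ is nontrivial and solvable, so $\Hom(\Phi,\F_\ell)\neq0$ for some $\ell$, possibly equal to $q$. The Frobenius $\phi$ acts on this space. Let $N$ be an irreducible submodule, and $f$ the order of $\phi$ on $N$. Since $\phi$ generates a field of endomorphisms of $N$, the integer $f$ is prime to $\ell$, and if $f$ is even then $\phi^{f/2}=-1$ on $N$. Let $L$ be the unramified extension of $\Q_q$ of degree $f$. By local class field theory, we may regard $N$ as a $\Gal(L/\Q_q)$-submodule of $\Hom(\OO_L^\times,\F_\ell)$. Fix a nonzero $\eta\in N$.

Fix a multiple $g$ of $8q$, so large that
\begin{equation}\label{large}
\frac g2-2\Big(2+2\sqrt{1+fg/2}\Big)-3\ \geq\ 2+2\sqrt{1+\ell fg/2},
\end{equation}
and put $n=fg$.

We first choose $p$. We have $\sqrt q\in\Q(\zeta_n)$. The subfields of the real field $\Q(q^{1/n})$ are the fields $\Q(q^{1/k})$ with $k\mid n$, so its largest abelian subfield is $\Q(\sqrt q)$. Hence the Galois group of $\Q(\zeta_{2n},q^{1/n})$ over $\Q(\zeta_n)$ is $\{\pm1\}\times\mu_{n/2}$, where the two factors multiply $\zeta_{2n}$ and $q^{1/n}$ respectively. Let $p\nmid 2n$ be a prime having $(-1,\zeta_f)$ as a Frobenius element. By the Chebotarev density theorem, such primes have positive density. For them, $(p-1)/n$ is an odd integer, and $q^{(p-1)/n}$ has order $f$ modulo $p$.

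Let $F$ be the subfield of $\Q(\zeta_p)$ of degree $n$. It is a CM field, with complex conjugation $c$, say. There are $g$ primes of $F$ above $q$, each with completion isomorphic to $L$. If $f$ is odd, $c$ fixes none of them. If $f$ is even, $c$ fixes each of them and acts on the completion as $\phi^{f/2}$. If the $\ell$-tower of $F$ is infinite, we are done by (F1). So by (F2) we may assume that
\begin{equation}\label{rho}
\rho:=\rk_\ell\Cl_F<2+2\sqrt{1+fg/2}.
\end{equation}

Next we construct characters of $F$ whose ramification is absorbed by $K$. Put $s=g/2$, and choose primes $\q_1,\dots,\q_s$ above $q$ in distinct orbits of $c$. On $U=\prod_{v\nmid\infty}\OO_v^\times$ define
\[ \lambda_i(u)=\eta\big((u/cu)_{\q_i}\big),\qquad\text{and put}\quad\lambda_a=\sum_i a_i\lambda_i\quad\text{for }a\in\F_\ell^s. \]
The character $\lambda_i$ is supported at $\q_i$ and $c\q_i$, and its local components lie in $N$. Its component at $\q_i$ is $\eta$ if $f$ is odd. It is $2\eta$ if $f$ is even, in which case $\ell$ is odd. So the $\lambda_i$ are nonzero and have disjoint supports.

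Let $V\subset F^\times/F^{\times\ell}$ consist of the classes of elements which generate $\ell$-th powers of ideals. It is an extension of $\Cl_F[\ell]$ by $\OO_F^\times/\ell$. If $C_F$ denotes the id\`ele class group, the sequence $V\to U/\ell\to C_F/\ell$ is exact. Thus $\lambda_a$ extends to a character of $C_F/\ell$ if and only if it vanishes on $V$. For a global unit $\varepsilon$, the quotient $\varepsilon/c\varepsilon$ lies in the cyclic group of roots of unity of $F$. So the vanishing of $\lambda_a$ on the units is at most one linear condition on $a$. Therefore the space $W$ of those $a$ for which $\lambda_a$ extends has codimension at most $\rho+1$ in $\F_\ell^s$. Choose extensions $\theta_a$ depending linearly on $a\in W$, and view them as characters of $\Gal(\overline F/F)$.

The space $W$ projects isomorphically onto some set of $\dim W$ coordinates. It therefore contains a vector $a$ with at most $\rho+1$ zero coordinates, and $a\neq0$ by \eqref{large} and \eqref{rho}. Let $F'/F$ be the cyclic extension of degree $\ell$ cut out by $\theta_a$, and let
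\[ W'=\{b\in W:\ b_i=0\text{ whenever }a_i=0\}. \]
Then $\dim W'\geq s-2\rho-2$. For $b\in W'$, the restriction of $\theta_b$ to any inertia group is a multiple of the restriction of $\theta_a$. So $\theta_b$ becomes everywhere unramified over $F'$. Only the multiples of $\theta_a$ become trivial over $F'$, whence
\[ \rk_\ell\Cl_{F'}\geq\frac g2-2\rho-3. \]
The field $F'$ is totally complex of degree $\ell fg$. By \eqref{large}, \eqref{rho} and (F2), its $\ell$-tower is infinite.

Finally, $\theta_a$ is unramified outside $q$, and its restrictions to the inertia groups above $q$ lie in $N$, so they vanish on $\Gal(\overline\Q_q/M)$. Since $K$ contains $F$ and $K\Q_q^{\ur}$ contains $M$, the extension $F'K/K$ is unramified. Now (F1) proves the proposition.
\end{proof}

\begin{theorem}\label{all}
Let $A$ be a nonzero abelian variety over $\Q$. Then $\Q(A[p])$ has an infinite Hilbert class field tower for all primes $p$ in a set of positive density.
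\end{theorem}

\begin{proof}
By the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}, $A$ has bad reduction at some prime $q$. If $q$ is toric, apply Theorem \ref{toric}(a). Otherwise the reduction at $q$ is potentially good. By Serre and Tate \cite[\S2]{ST}, the field $M=\Q_q^{\ur}(A[p])$ is then the same for all primes $p\geq3$ different from $q$, and it is the smallest extension of $\Q_q^{\ur}$ over which $A$ has good reduction. Thus $M\neq\Q_q^{\ur}$. Since $\zeta_p\in\Q(A[p])$ for all large $p$, Proposition \ref{potgood} applies.
\end{proof}

\section{Class field towers and Selmer groups}

An elliptic curve with complex multiplication has no toric primes. For such a curve, the generators of degree one needed in Proposition \ref{crit} can instead be taken from the Selmer group. This rests on the following case of a theorem of Prasad and Shekhar \cite{PS}.

\begin{lemma}\label{ps}
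Let $E$ be an elliptic curve over $\Q$ with CM, $p$ an odd prime of good reduction which divides no Tamagawa number of $E$, and $K=\Q(E[p])$. If $E[p]$ is irreducible, then
\[ \dim_{\F_p}\Hom_{\Gal(K/\Q)}(\Cl_K,E[p])\geq\dim_{\F_p}\Sel_p(E/\Q)-1. \]
\end{lemma}

The reason is that Selmer classes are unramified outside $p$, that the unramified classes have codimension one in the local Kummer image at $p$, and that restriction to $K$ is injective.

\begin{theorem}\label{cm}
Let $E$ be an elliptic curve over $\Q$, and $p\geq5$ a prime. Assume that
\begin{enumerate}
\item[(a)] $E$ has complex multiplication over $\overline\Q$;
\item[(b)] $p$ does not divide the conductor of $E$;
\item[(c)] $\dim_{\F_p}\Sel_p(E/\Q)\geq4$.
\end{enumerate}
Then the $p$-tower of $\Q(E[p])$ is infinite.
\end{theorem}

\begin{proof}
Let $k$ be the field of complex multiplication, and $F=\Q(E[p])$. Since $p\geq5$ is a prime of good reduction, it is unramified in $k$ and does not divide the conductor of the endomorphism ring. The field $F$ contains $k$, and $\Delta=\Gal(F/k)$ is the whole Cartan subgroup $(\OO_k/p)^\times$, since the inertia groups above $p$ already generate it. The group $\Gal(F/\Q)$ is the normalizer of $\Delta$. In particular $\Delta$ is abelian of order prime to $p$, and $E[p]$ is absolutely irreducible.

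On $E[p]\otimes\kappa$ the group $\Delta$ acts through two distinct characters $\psi,\psi'$. They generate the character group, and $\psi\psi'=\omega$. We apply Proposition \ref{crit} with $T=\emptyset$ and $\Xi=\{\psi,\psi'\}$, so that $M_T$ is the $p$-tower of $F$.

A product of $j$ members of $\Xi$ restricts to $x\mapsto x^j$ on the scalars $\F_p^\times\subset\Delta$. Hence $\nu\geq p$ and $|\omega|=2$. There are at most $j+1$ characters $\chi$ with $|\chi|=j$. As $k$ is imaginary quadratic, $(\OO_F^\times\otimes\Q)\oplus\Q$ is the regular representation of $\Delta$. Taking the roots of unity into account, we get $e_\chi\leq1$ for $\chi\neq\omega$, and $e_\omega=2$.

The Tamagawa numbers of $E$ are at most $4$, because $j_E$ is an integer. So by Lemma \ref{ps} and (c), $\Cl_F/p$ has $E[p]^{3}$ as a quotient. Thus $d_\psi,d_{\psi'}\geq3$, and we may take $d=6$. We obtain
\[ P(z)\leq1-6z+8z^p+z^2+\sum_{j\geq2}(j+1)z^j, \]
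and therefore
\[ P(1/3)\leq-1+\frac8{243}+\frac19+\frac7{12}<0. \qedhere \]
\end{proof}

\begin{cor}
If a CM elliptic curve $E$ over $\Q$ has Mordell--Weil rank at least $4$, then the $p$-tower of $\Q(E[p])$ is infinite for every prime $p\geq5$ of good reduction.
\end{cor}

\begin{proof}
The group $E(\Q)/pE(\Q)$ embeds in $\Sel_p(E/\Q)$.
\end{proof}

\begin{remark}
Complex multiplication is used to make $\Delta$ abelian of order prime to $p$. The proof does not apply when the Galois group of $\Q(E[p])$ is $\mathrm{GL}_2(\F_p)$.
\end{remark}

\begin{example}
The curve $E:y^2=x^3-29274^2x$ has rank $4$; see \cite{Rog}. Here $29274=2\cdot3\cdot7\cdot17\cdot41$. Hence $\Q(E[p])$ has an infinite $p$-tower for every prime $p\notin\{2,3,7,17,41\}$.
\end{example}

\begin{thebibliography}{DHM}

\bibitem[Ab]{Ab} V. A. Abrashkin, \emph{Galois modules of group schemes of period $p$ over the ring of Witt vectors}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

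\bibitem[DHM]{DHM} N. Dainobu, Y. Hirakawa and H. Matsumura, \emph{Elliptic analogue of irregular prime numbers for the $p^n$-division fields of the curves $y^2=x^3-(s^4+t^2)x$}, arXiv:2205.08946.

\bibitem[Er]{Er} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. 22 (2012); arXiv:1206.0490.

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985), 515--538.

\bibitem[Fu]{Fu} Y. Furuta, \emph{On class field towers and the rank of ideal class groups}, Nagoya Math. J. 48 (1972), 147--157.

\bibitem[SGA]{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem[HMR]{HMR} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. 45 (2021); arXiv:1901.04354.

\bibitem[Ha]{Ha} O. Hamza, \emph{Zassenhaus and lower central filtrations of pro-$p$ groups considered as modules}, J. Algebra 633 (2023).

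\bibitem[Hi]{Hi} T. Hiranouchi, \emph{Local torsion primes and the class numbers associated to an elliptic curve over $\Q$}, arXiv:1703.08275.

\bibitem[JM]{JM} K. Joshi and C. McLeman, \emph{Infinite Hilbert class field towers from Galois representations}, Int. J. Number Theory 7 (2011); arXiv:1005.3003.

\bibitem[Ki]{Ki} M. Kim, \emph{The motivic fundamental group of $\mathbf P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005), 629--656.

\bibitem[KL]{KL} H. Kisilevsky and J. Labute, \emph{On a sufficient condition for the $p$-class tower of a CM-field to be infinite}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989.

\bibitem[Ko]{Ko} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[KV]{KV} H. Koch and B. B. Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque 24--25 (1975), 57--67.

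\bibitem[Le]{Le} J. Leshin, \emph{On infinite class field towers ramified at three primes}, New York J. Math. 20 (2014).

\bibitem[LX]{LX} Q. Liu and Z. Xing, \emph{Infinite class field tower with small root discriminant}, arXiv:2406.00797.

\bibitem[PS]{PS} D. Prasad and S. Shekhar, \emph{Relating the Tate--Shafarevich group of an elliptic curve with the class group}, Pacific J. Math. 312 (2021). The result used here is Theorem 3.1 of the arXiv version of December 2019.

\bibitem[RW]{RW} A. Ray and T. Weston, \emph{Class group statistics for torsion fields generated by elliptic curves}, arXiv:2204.09757.

\bibitem[Rog]{Rog} N. F. Rogers, \emph{Rank computations for the congruent number elliptic curves}, Experiment. Math. 9 (2000), 591--594.

\bibitem[Ro]{Ro} P. Roquette, \emph{On class field towers}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), 1967, 231--249.

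\bibitem[SY]{SY} F. Sairaiji and T. Yamauchi, \emph{On the class numbers of the fields of the $p^n$-torsion points of certain elliptic curves over $\Q$}, J. Number Theory 156 (2015), 277--289.

\bibitem[Sc]{Sc} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. 372 (1986), 209--220.

\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Sh]{Sh} I. E. Shparlinski, \emph{Infinite Hilbert class field towers over cyclotomic fields}, Glasg. Math. J. 50 (2008), 27--32.

\end{thebibliography}

\end{document}
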